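\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\ext}{ext}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Manacher Arrays and Border Arrays]{Manacher Arrays and Border Arrays:\\
An Asymptotic Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two classical tables of string algorithms: the Manacher array,
which records the maximal palindromes of a word, and the border array, which
is the failure function of Morris and Pratt. We determine asymptotically how
many different tables arise from words of length $n$.

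The number of Manacher arrays is $A\lambda^n$ up to an exponentially small
relative error, where $\lambda$ is computable and $3.15<\lambda<3.19$. The
previous bounds for the growth rate were $3$ and $6.75$. The number of border
arrays is asymptotic to $\varphi^{2n}/n$ times an explicit non-constant
periodic function of $\log n$, where $\varphi$ is the golden ratio. About
$90\%$ of the border arrays need exactly three letters, and almost all others
need four.
\end{abstract}

\maketitle

\section{Introduction}

Many string algorithms use their input only through a table of integers. The
number of tables that can occur is then the number of essentially different
inputs, and its logarithm is the space needed to store a table. This paper
counts two such families. Let $w=w_1\cdots w_n$ be a word over an arbitrary
alphabet, and write $w[i,j]=w_i\cdots w_j$.

\begin{enumerate}
\item The \emph{Manacher array} of $w$ lists the length of the longest
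  palindrome at each of the $2n-1$ centres, a centre being a letter or a gap
  between two letters~\cite{Manacher}. It carries the same information as the
  set of intervals $[i,j]$ for which $w[i,j]$ is a palindrome. For $abaab$ it
  is $(1,0,3,0,1,4,1,0,1)$. We write $M_n$ for the number of Manacher arrays
  of words of length~$n$.

\item A \emph{border} of a word is a proper prefix, possibly empty, which is
  also a suffix. The \emph{border array} of $w$ is
  $(\beta(1),\ldots,\beta(n))$, where $\beta(i)$ is the length of the longest
  border of $w[1,i]$. It is the Morris--Pratt failure function~\cite{KMP} and
  is equivalent to the prefix table of $w$. For $abaab$ it is $(0,0,1,1,2)$.
  We write $B_{n,k}$ for the number of border arrays of words of length $n$
  with at most $k$ different letters, and $B_n=B_{n,\infty}$.
\end{enumerate}
The first values are shown in Table~\ref{tab:values}.

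\begin{table}[htbp]
\[
\begin{array}{c|rrrrrrr}
n&1&2&3&4&5&6&7\\\hline
M_n&1&2&5&14&42&129&403\\
B_n&1&2&4&9&20&47&110
\end{array}
\]
\caption{The numbers of Manacher arrays and of border arrays.}
\label{tab:values}
\end{table}

The enumeration of border arrays goes back to Moore, Smyth and
Miller~\cite{MSM}, and that of Manacher arrays to I, Inenaga, Bannai and
Takeda~\cite{IIBT}. The second problem has come up again in work on compact
data structures, where $\log_2M_n$ is the information-theoretic lower bound;
see Itzhaki~\cite{Itzhaki} and Mieno, I and Stancanelli~\cite{MIS}. The best
estimates of which we are aware are the following. The first is in
\cite{Itzhaki}, with the lower bound coming from \cite{IIBT}. The second is due
to Cl\'ement and Giambruno~\cite{CG}. Throughout, $\varphi=(1+\sqrt5)/2$.

\begin{theorem}[\cite{CG,IIBT,Itzhaki}]\label{thm:known}
We have $M_n=\Omega(3^n)$ and $M_n=O(6.75^n)$. Furthermore,
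$B_n=O(\varphi^{2n})$ and $B_n=\Omega((\varphi^2-\varepsilon)^n)$ for every
small $\varepsilon>0$.
\end{theorem}

This leaves open the exponential growth of $M_n$ and the subexponential factor
of $B_n$. We prove asymptotic formul\ae{} for both sequences, without using
Theorem~\ref{thm:known}.

\begin{enumerate}
\item The \emph{number of Manacher arrays} is the subject of
  Section~\ref{sec:manacher}. We show that
  \[
    M_n=A\lambda^n+O(\theta^n)
  \]
  with $A>0$ and $\theta<\lambda$, see Theorem~\ref{thm:manacher}.

\item The \emph{growth constant} $\lambda$ is studied in
  Section~\ref{sec:constant}. We do not have a closed form for it, but it can
  be computed to any precision and satisfies $3.15<\lambda<3.19$, see
  Theorem~\ref{thm:constant}. Hence, for large $n$, an optimal encoding of
  Manacher arrays takes between $1.65n$ and $1.68n$ bits.

\item The \emph{number of border arrays} is determined in
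  Section~\ref{sec:border}. For $3\le k\le\infty$,
  \[
    B_{n,k}=\frac{\varphi^{2n}}{n}
    \Bigl(\Psi_k\Bigl(\frac{n}{3-\varphi}\Bigr)
    +O\Bigl(\frac{\log n}{n}\Bigr)\Bigr),
  \]
  where $\Psi_k(\varphi^2s)=\Psi_k(s)$ and $\Psi_k=\Psi_\infty$ for $k\ge4$,
  see Theorem~\ref{thm:border}. The remaining values $B_{n,1}=1$ and
  $B_{n,2}=2^{n-1}$ are well known.

\item The \emph{fluctuations} $\Psi_k$ are analysed in
  Section~\ref{sec:fluct}. They are very small but not zero, and this implies
  that $B_n$ satisfies no linear recurrence with polynomial coefficients. The
  mean values of $\Psi_\infty$ and $\Psi_3$ are close to $1.17$ and $1.05$,
  see Theorem~\ref{thm:fluct}.
\end{enumerate}

Thus the two tables depend on the alphabet in different ways. Ternary words
produce about nine tenths of all border arrays, but only an exponentially small
fraction of all Manacher arrays.

Both proofs replace a table by a canonical word and find a renewal structure
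in that word. For Manacher arrays, the canonical words turn out to be the
weakly rich words of Glen, Justin, Widmer and Zamboni~\cite{GJWZ}. We factor
them into indecomposable pieces, as Kesten~\cite{Kesten} did for self-avoiding
bridges, and the work lies in showing that long pieces are exponentially rare.
For border arrays we use a variant of the prefix lists of \cite{CG}, built from
shortest instead of longest borders, whose valid instances can be described
exactly. We then follow an exponentially small displacement of a dominant pole.
This technique appears, for instance, in Knuth's analysis of carry
propagation~\cite{Knuth} and in the analysis of the width of canonical trees by
Heuberger, Krenn and Wagner~\cite{HKW}. Here the displacement is itself random,
with a distribution of Cantor type. Fluctuations caused by such distributions
were studied by Grabner and Prodinger~\cite{GP}.

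We close with some conventions. The letter $c$ denotes a positive absolute
constant whose value may change. All numerical estimates in the proofs come
from evaluating explicit formul\ae{}; none depends on a computer enumeration.

\section{The Canonical Words}\label{sec:canonical}

In this section we set up the two bijections on which the paper rests.

The \emph{pattern} of a word is its class under renaming of letters. A
position is \emph{new} if its letter does not occur earlier. A \emph{return}
is an interval $[i,j]$ such that $i<j$ are consecutive occurrences of some
letter. As in \cite{GJWZ}, a word is \emph{weakly rich} if all its returns are
palindromes. Factors and reversals of weakly rich words are weakly rich. Let
$\W_n$ be the set of weakly rich patterns of length $n$.

\begin{lemma}\label{lem:weakly-rich}
Every Manacher array belongs to exactly one weakly rich pattern. In particular,
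$M_n=|\W_n|$.
\end{lemma}

\begin{proof}
Given $w$, define a word $x$ from left to right. Let $[i,j]$ be the longest
palindrome of $w$ ending at $j$. Put $x_j=x_i$ if $i<j$, and let $x_j$ be an
unused letter otherwise. Then $w$ is a letter-to-letter image of $x$, so every
palindromic interval of $x$ is one of $w$.

We show by induction on $j$ that the palindromic intervals of $w$ ending at $j$,
and the return of $x$ ending at $j$ if there is one, are palindromes in $x$.
There is nothing to prove if $i=j$. If $i<j$, then $x[i+1,j-1]$ is a palindrome
by induction, and hence so is $x[i,j]$. The return ending at $j$ lies inside
$[i,j]$. The reflection of $[i,j]$ maps every $[i',j]$ with $i'>i$ to an
interval ending before $j$. It preserves palindromes of $w$, palindromes of $x$
and returns of $x$. This completes the induction. So $x$ is weakly rich and has
the same array as $w$.

In a weakly rich word, $j$ is new if and only if no palindrome $[i,j]$ with
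$i<j$ exists, and otherwise the letter at $j$ is that at $i$. Therefore the
array determines the pattern.
\end{proof}

The letters of $x$ correspond to the components of the equality graph used in
\cite{Itzhaki}.

We turn to border arrays. A word is \emph{unbordered} if its only border is
empty. The shortest non-empty border of a word is its only non-empty unbordered
border, and it is at most half as long as the word.

A \emph{tiling} of $[1,n]$ is a sequence of tiles of total length $n$. A tile is
either a \emph{marker}, of length $1$, or a \emph{copy}, of any length
$\ell\ge1$. A tiling $T$ is \emph{admissible} if every copy, of length $\ell$
say, is preceded by a marker at position $\ell$. It then defines a word $x(T)$
from left to right: a marker at position $i$ writes the letter $i$, and a copy
of length $\ell$ writes the first $\ell$ letters again. For example, two
markers followed by copies of lengths $1$ and $2$ give $12112$.

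\begin{lemma}\label{lem:tiling}
Mapping $T$ to the border array of $x(T)$ is a bijection from the admissible
tilings of $[1,n]$ to the border arrays of length $n$. The markers are at the
zeros of the array.
\end{lemma}

\begin{proof}
For a word $w$, construct a tiling $T(w)$ from right to left. At position $i$,
place a marker if $w[1,i]$ is unbordered. Otherwise place a copy, ending at
$i$, as long as the shortest non-empty border of $w[1,i]$. The border lengths
of $w[1,i]$ are $\beta(i),\beta(\beta(i)),\ldots$, so $T(w)$ depends only on
$\beta$. We have $\beta>0$ at all positions covered by copies. Hence the markers
are exactly at the zeros of $\beta$, and $T(w)$ is admissible by the properties
of shortest borders stated above.

If $T$ is admissible, then a prefix of $x(T)$ ending at a marker is unbordered.
So every copy writes an unbordered prefix, and $T(x(T))=T$. This proves
injectivity.

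Given $w$ with array $\beta$, put $x_i=i$ if $\beta(i)=0$ and
$x_i=x_{\beta(i)}$ otherwise. Since $w$ is a letter-to-letter image of $x$, no
border of $x[1,i]$ is longer than $\beta(i)$. Suppose that the arrays of $x$
and $w$ agree up to $i-1$ and that $\beta(i)>0$. Then $\beta(i)-1$ is a border
length of $x[1,i-1]$, so $\beta(i)$ is one of $x[1,i]$. By induction, $x$ has
array $\beta$. Finally, $x=x(T(x))$ by construction.
\end{proof}

Fix an admissible tiling and its word $x$. It is classical that every prefix
$x[1,b]$ is a product of unbordered prefixes in exactly one way: the factors are
obtained by repeatedly removing the shortest non-empty border from the right.
Let $\sigma_b$ be the sequence of copies with the lengths of these factors.
Further, put $N_1=\emptyset$ and
\[
  N_i=\{x_{b+1}\mid b\ge0\text{ is a border length of }x[1,i-1]\}
  \qquad(i\ge2).
\]
The second part of the next lemma is known, see Duval, Lecroq and
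Lefebvre~\cite{DLL}.

\begin{lemma}\label{lem:alphabet}
\leavevmode
\begin{enumerate}
\item Let a tile end at $i$, and let $1\le b<i$. Then $b$ is a border length
  of $x[1,i]$ if and only if the tiling of $[1,i]$ ends with $\sigma_b$.
\item The least number of letters in a word with the border array of $x$ is
  $1+\max|N_i|$, the maximum being taken over all marker positions $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The tiles of $\sigma_b$ write $x[1,b]$. Conversely, if $b$ is a border
length, then the last factor of $x[1,b]$ is the shortest non-empty border of
$x[1,i]$. So it corresponds to the last tile. Remove this tile and use
induction.

(2) Suppose that $w[1,i-1]$ has the same array as $x[1,i-1]$, and let $b<b'$ be
two of its border lengths. Then $w_{b+1}=w_{b'+1}$ if and only if $b+1$ is a
border length of $w[1,b'+1]$, and the array decides this. So the letters
following the borders satisfy the same equalities in $w$ as in $x$. If
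$\beta(i)>0$, the choice $w_i=w_{\beta(i)}$ therefore gives the correct next
entry. If $\beta(i)=0$, the entry is correct if and only if $w_i$ avoids
$|N_i|$ specified letters.
\end{proof}

\section{The Number of Manacher Arrays}\label{sec:manacher}

We now count weakly rich patterns.

\begin{theorem}\label{thm:manacher}
There are constants $A>0$ and $0<\theta<\lambda$ such that
\[
  M_n=A\lambda^n+O(\theta^n).
\]
\end{theorem}

Here is the plan of the proof. Two weakly rich words on disjoint alphabets can
always be concatenated. We show that this accounts for a positive proportion of
the continuations of a word, unless the word ends in a long palindrome. Long
palindromes are expensive, as their second halves are forced. So a typical word
has linearly many opportunities to abandon all its previous letters, and it is
exponentially unlikely to miss all of them.

We begin with some elementary bounds; we set $M_0=1$. Concatenation gives
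$M_{n+m}\ge M_nM_m$. A non-empty weakly rich word can be extended to the left by
an unused letter and by its first letter. Unless it is constant, it can also be
extended by the second letter to appear in it. Hence $M_{n+1}\ge3M_n-1\ge2M_n$
for $n\ge1$, and
\begin{equation}\label{eq:decay}
  M_{n-r}\le2^{1-r}M_n\qquad(0\le r\le n).
\end{equation}
Since one half of a palindrome determines the other, we obtain
\begin{equation}\label{eq:pal-prefix}
  |\{v\in\W_n\mid v[1,q]\text{ is a palindrome}\}|
  \le M_{n-\lfloor q/2\rfloor}\le3\cdot2^{-q/2}M_n.
\end{equation}
The first letter of a word either occurs only once or starts a return. Thus
$M_n\le M_{n-1}+2\sum_{r=1}^nM_{n-r}$, and $M_n\le(2+\sqrt3)^n$ by induction.
By Fekete's lemma, $\lambda=\lim M_n^{1/n}$ exists, and
\begin{equation}\label{eq:apriori}
  M_n\le\lambda^n,\qquad 3\le\lambda\le2+\sqrt3.
\end{equation}

A \emph{gluing} of $t\in\W_k$ and $v\in\W_m$ is an element of $\W_{k+m}$ whose
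first $k$ letters have pattern $t$ and whose last $m$ letters have pattern $v$.
A \emph{link} of a gluing is a return $[i,j]$ with $i\le k<j$. Each letter
common to the two parts gives exactly one link. We speak of a \emph{left link}
if $i+j\le2k+1$, and of a \emph{right link} otherwise.

\begin{lemma}\label{lem:gluing}
A gluing of $t$ and $v$ is determined by its left link with the largest right
endpoint and its right link with the smallest left endpoint, either of which
may be absent. In particular, for $\ell\ge1$, at most $\ell^4$ gluings of $t$
and $v$ have no link longer than $\ell$.
\end{lemma}

\begin{proof}
Links are palindromes. The reflection of a left link $[i,j]$ maps $[k+1,j]$
into $[1,k]$. It thus tells us with which letter of $t$ each letter in
$[k+1,j]$ is identified. For the largest $j$, this covers all letters with a
left link. Likewise, the reflection of a right link $[i,j]$ maps $[i,k]$ into
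the second part. For the smallest $i$, this covers all letters with a right
link. Finally, there are $\ell(\ell-1)/2\le\ell^2-1$ intervals of length at
most $\ell$ that contain $k$ and $k+1$.
\end{proof}

For non-empty $t\in\W_k$, let $\ext_m(t)$ be the number of elements of
$\W_{k+m}$ beginning with $t$. Let $\Lambda(t)$ be the length of the longest
palindromic suffix of $t$. The following estimate is the key step.

\begin{lemma}\label{lem:extension}
There is an effectively computable constant $C\ge1$ such that
\[
  \ext_m(t)\le C\Lambda(t)^4M_m
\]
for all $m\ge0$ and all non-empty weakly rich patterns $t$.
\end{lemma}

\begin{proof}
We first prove a bound in terms of the length $k$ of $t$. There are at most
$k^2$ possible left links. A right link consists of a suffix of $t$, a non-empty
palindromic prefix of $v$, and the reversal of that suffix. If $v$ has $p(v)$
non-empty palindromic prefixes, Lemma~\ref{lem:gluing} therefore allows at most
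$(1+k^2)(1+kp(v))$ gluings. The mean of $p(v)$ over $\W_m$ is bounded by
\eqref{eq:pal-prefix}. Hence
\begin{equation}\label{eq:crude}
  \ext_m(t)=O(k^3M_m).
\end{equation}

Next, let $q\ge0$ and $r\ge1$, and count the $v\in\W_m$ for which $v[q+1,q+r]$
has a prescribed pattern. By Lemma~\ref{lem:gluing}, there are at most
$(q+r)^4M_q$ possibilities for $v[1,q+r]$. By \eqref{eq:crude},
$M_qM_{m-q-r}\le M_{m-r}$ and \eqref{eq:decay}, the number of such $v$ is
\begin{equation}\label{eq:factor}
  O\bigl((q+r)^72^{-r}M_m\bigr).
\end{equation}

Now put $\Lambda=\Lambda(t)$. At most $(2\Lambda)^4M_m$ extensions of $t$ have
no link longer than $2\Lambda$. Let $\ell>2\Lambda$, and consider the $v$ that
have a gluing with $t$ containing a link of length $\ell$. Fix the position of
this link, for which there are fewer than $\ell$ choices. Write $\ell=2r+q$,
where $r$ is the length of the shorter of its two parts.
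\begin{itemize}
\item For a left link, the middle $q$ letters form a palindromic suffix of $t$.
  So $q\le\Lambda$ and $r\ge\ell/4$. The pattern of $v[1,r]$ is prescribed by
  $t$.
\item For a right link, $v[1,q]$ is a palindrome and the pattern of
  $v[q+1,q+r]$ is prescribed by $t$. We have $q\ge\ell/2$ or $r\ge\ell/4$.
\end{itemize}
By \eqref{eq:pal-prefix} and \eqref{eq:factor}, there are
$O(\ell^82^{-\ell/4}M_m)$ such $v$ altogether. Each has at most $\ell^4$ gluings
with $t$ whose longest link has length $\ell$. As
$\sum_\ell\ell^{12}2^{-\ell/4}$ converges, the lemma follows.
\end{proof}

A non-empty word is \emph{indecomposable} if it is not a product of two
non-empty words with disjoint alphabets. Let $I_n$ be the number of
indecomposable elements of $\W_n$.

\begin{lemma}\label{lem:indecomposable}
We have $\limsup I_n^{1/n}<\lambda$.
\end{lemma}

\begin{proof}
Fix an integer $K$ with $eC(4K+1)^5<\lambda^{K/4}$. Let $n>K$ and
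$J=\lfloor(n-1)/K\rfloor$, so that $n\le(J+1)K\le2JK$. For $x\in\W_n$, put
$\Lambda_i=\Lambda(x[1,i])$ and $\Lambda_0=0$. We call $K,2K,\ldots,JK$
\emph{checkpoints}. A checkpoint $i$ is \emph{good} if $\Lambda_i\le2K$, and
\emph{bad} otherwise.

\emph{Words with more than $J/4$ bad checkpoints.} Since
$\Lambda_{i+1}\le\Lambda_i+2$, the integers
\[
  \delta_j=2K+\Lambda_{(j-1)K}-\Lambda_{jK}\qquad(1\le j\le J)
\]
are non-negative, and their sum is at most $2JK$. So there are at most
$(e(4K+1))^J$ possible sequences $(\delta_j)$, and each satisfies
$\prod_j(1+\delta_j)\le(4K+1)^J$. Fix such a sequence, which determines all
$\Lambda_{jK}$, and build $x$ in blocks of $K$ letters.

If $jK$ is bad, the $j$th block lies in the second half of a known palindrome
and is determined by the earlier blocks. If $jK$ is good, then
$\Lambda_{(j-1)K}\le\delta_j$. By Lemma~\ref{lem:extension} and
\eqref{eq:apriori}, there are then at most $C(1+\delta_j)^4\lambda^K$ choices.
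There are $O(n^4)$ choices for the letters after position $JK$. The number of
words in this case is therefore
\[
  O\Bigl(n^4\bigl(eC(4K+1)^5\lambda^{3K/4}\bigr)^J\Bigr),
\]
which is exponentially smaller than $\lambda^n$.

\emph{Indecomposable words with at most $J/4$ bad checkpoints.} Reveal a
uniformly random $x\in\W_n$ from left to right and perform trials as follows.
The first trial starts at the first good checkpoint $i_1$. The trial starting
at $i_s$ \emph{fails} if a letter of $x[1,i_s]$ occurs after $i_s$. In that case
let $j_s$ be the first position where this happens, and let $i_{s+1}$ be the
first good checkpoint with $i_{s+1}\ge j_s$, if there is one.

When a trial starts at $i$, the prefix $t=x[1,i]$ shows that it starts there and
that all earlier trials have failed. Given $t$, the trial succeeds with
probability
\[
  \frac{M_{n-i}}{\ext_{n-i}(t)}\ge\varepsilon:=\frac1{C(2K)^4}.
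\]
Hence at least $J/6$ trials fail with probability at most
$(1-\varepsilon)^{J/6}$. In an indecomposable word every trial fails. It remains
to show that the words under consideration have at least $J/6$ trials.

Suppose that there are $g$ good and $b$ bad checkpoints strictly between $i_s$
and $j_s$. Then $j_s\le i_s+(g+b+1)K$. The return ending at $j_s$ is a palindrome
with centre at most $(i_s+j_s)/2$. A checkpoint $i_s+aK<j_s$ with
$a\ge(g+b+3)/2$ lies at least $K$ to the right of this centre, so it is bad.
Thus $g\le(g+b+2)/2$, that is, $g\le b+2$.

Every good checkpoint starts a trial or lies strictly between some $i_s$ and
$j_s$. If there are $T$ trials and $b^*\le J/4$ bad checkpoints in total, we get
$J-b^*\le3T+b^*$. Therefore $T\ge J/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manacher}]
Every weakly rich pattern is a unique concatenation of indecomposable ones on
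disjoint alphabets. With $I(y)=\sum_{n\ge1}I_ny^n$, this means that
\[
  \sum_{n\ge0}M_ny^n=\frac1{1-I(y)}.
\]
The left-hand side has radius of convergence $1/\lambda$, and that of $I$ is
larger by Lemma~\ref{lem:indecomposable}. As $I$ has non-negative coefficients,
this forces $I(1/\lambda)=1$. Since $I_1=1$, the point $1/\lambda$ is the only
zero of $1-I(y)$ in some disc of larger radius about the origin, and it is
simple. The residue theorem gives the assertion with
$A=\lambda/I'(1/\lambda)$.
\end{proof}

\section{The Growth Constant}\label{sec:constant}

Next we locate the constant of Theorem~\ref{thm:manacher}.

\begin{theorem}\label{thm:constant}
With $C$ as in Lemma~\ref{lem:extension}, we have
$M_n^{1/n}\le\lambda\le(Cn^4M_n)^{1/n}$ for all $n\ge1$. Moreover,
\[
  3.15<\lambda<3.19.
\]
\end{theorem}

The first assertion shows that $\lambda$ is computable. For the second we use
two identities for the probability that a given position is new.

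Put $z=1/\lambda$, and let $v\in\W_n$ be uniformly random. The probability that
the decomposition of $v$ begins with given indecomposable factors of total
length $k$ is $M_{n-k}/M_n$, which tends to $z^k$. As $I(z)=1$, the pattern of
every prefix of fixed length has a limit distribution.

Call $\ell\ge0$ \emph{open} if $v[1,\ell]$ is a palindrome and position
$\ell+1$ is new. A letter of $v$ can be put in front of $v$ if and only if the
part of $v$ before its first occurrence is a palindrome. So the number $d(v)$ of
left extensions of $v$ in $\W_{n+1}$ is one more than the number of open $\ell$.
Define, with limits taken as $n\to\infty$,
\begin{gather*}
  f_j=\lim\P(j+1\text{ is new}),\qquad
  \omega_\ell=\lim\P(\ell\text{ is open}),\\
  e_j=\lim\E\bigl((d(v)-3)\mathbf 1_{\{j+1\text{ is new}\}}\bigr).
\end{gather*}
By \eqref{eq:pal-prefix}, sums over $\ell$ may be interchanged with these
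limits; in particular, $e_j$ exists. We have $f_0=1$, and $f_1=1-z$ because
$M_{n-1}$ patterns satisfy $v_1=v_2$. Since $\E d(v)=M_{n+1}/M_n$, and
$d(v)\ge3$ for all patterns but one, we also have $0\le e_j\le\lambda-3$.

\begin{lemma}\label{lem:identity}
Let
\[
  H(y)=\frac{(1-3y^2)(1-2y)}{1+y}-y(1-y)+y^3(1-y)(1+y^2).
\]
Then
\begin{equation}\label{eq:identity}
  H(z)+(1+z^2)\sum_{j\ge2}z^{3j}f_j=\sum_{j\ge1}z^{j+2}e_j.
\end{equation}
Furthermore, $f_2\ge2z(1-z)$ and $e_1\ge z^2(1-z)$.
\end{lemma}

\begin{proof}
Deleting the first $\lfloor\ell/2\rfloor$ letters is a bijection from the
elements of $\W_n$ in which $\ell$ is open to the elements of
$\W_{n-\lfloor\ell/2\rfloor}$ in which $\lceil\ell/2\rceil+1$ is new. Indeed,
when the palindrome is completed by reflection, every additional return lies
inside it, and is either symmetric about its centre or the mirror image of an
existing return. Consequently,
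\begin{equation}\label{eq:omega}
  \omega_\ell=z^{\lfloor\ell/2\rfloor}f_{\lceil\ell/2\rceil}.
\end{equation}
Inserting this into $\lambda=1+\sum_{\ell\ge0}\omega_\ell$ gives
\begin{equation}\label{eq:S}
  \sum_{j\ge1}z^jf_j=\frac{1-2z}{1+z}.
\end{equation}

Position $j+2$ is new in a left extension of $v$ if and only if $j+1$ is new in
$v$ and the added letter is not $v_{j+1}$. The excluded extension exists
precisely when $j$ is open. Hence
\begin{equation}\label{eq:recursion}
  f_{j+1}=z(3f_j+e_j-\omega_j).
\end{equation}
Multiplying by $z^{j+1}$, summing over $j\ge1$ and using \eqref{eq:omega} and
\eqref{eq:S}, we obtain \eqref{eq:identity}.

The case $j=1$ of \eqref{eq:recursion} yields $f_2\ge2zf_1$. Finally, take a
word beginning with two different letters $ac$, and put $ab$ in front of it,
where $b$ is unused. The result is weakly rich and begins with $abac$, so $0$,
$1$ and $3$ are open. Thus $e_1\ge z^2f_1$.
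\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Lemma~\ref{lem:extension} gives $M_{n+m}\le Cn^4M_nM_m$. Iterating, we get
$\lambda^n\le Cn^4M_n$. Together with \eqref{eq:apriori}, this is the first
assertion.

Define
\begin{align*}
  G_1(y)&=H(y)+\frac{(1+y^2)y^6}{1-y^3}-y^5(1-y),\\
  G_2(y)&=H(y)+2y^7(1-y)-\frac{(1-3y)y^2}{1-y}.
\end{align*}
Lemma~\ref{lem:identity} and the bounds $0\le f_j\le1$ and
$0\le e_j\le\lambda-3$ show that $G_2(z)\le0\le G_1(z)$.

By \eqref{eq:apriori}, $z$ lies in $[1/4,1/3]$. On this interval the three terms
of $H$ have derivatives at most $-9/8$, $0$ and $0.4$, so $H'<-0.7$. The second
summands of $G_1$ and $G_2$ have derivatives below $0.05$. The third summands,
with their signs, have derivatives at most $0$ and $1/2$, respectively. So both
functions are decreasing. Since
\[
  G_1(1/3.15)=-0.00035\ldots<0
  \qquad\text{and}\qquad
  G_2(1/3.19)=0.00018\ldots>0,
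\]
we conclude that $1/3.19<z<1/3.15$.
\end{proof}

\section{The Number of Border Arrays}\label{sec:border}

For the rest of the paper, put
\[
  \rho=\varphi^{-2}=\frac{3-\sqrt5}2,\qquad \mu=1+\rho=3-\varphi.
\]
Note that $(1-\rho)^2=\rho$. Let $\eta_0=1,\eta_1,\eta_2,\ldots$ be the Markov
chain on $\{0,1\}$ which moves from $0$ to $0$ with probability $\rho$ and from
$1$ to $0$ with probability $1-2\rho$. Define
\[
  Y_3=1+\sum_{i\ge1}\max(\eta_{i-1},\eta_i)\rho^i,
  \qquad
  Y_k=1+\sum_{i\ge1}\eta_i\rho^i\quad(4\le k\le\infty).
\]
These random variables take values in $[1,\varphi]$.

\begin{theorem}\label{thm:border}
For $3\le k\le\infty$ we have
\[
  B_{n,k}=\frac{\varphi^{2n}}{n}
  \Bigl(\Psi_k\Bigl(\frac n\mu\Bigr)+O\Bigl(\frac{\log n}n\Bigr)\Bigr),
  \qquad\text{where}\qquad
  \Psi_k(s)=\varphi\sum_{j\in\Z}s\rho^j\,\E\,e^{-s\rho^jY_k}.
\]
The function $\Psi_k$ is positive and smooth on $(0,\infty)$, and
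$\Psi_k(\rho s)=\Psi_k(s)$. In particular, the proportion of border arrays whose
smallest alphabet has neither three nor four letters is $O(\log n/n)$.
\end{theorem}

We use an infinite sequence of independent tiles. Each is a marker with
probability $\rho$, and a copy of length $\ell$ with probability $\rho^\ell$.
The length of a tile has probability generating function $g$, where
\[
  g(y)=\rho y+\frac{\rho y}{1-\rho y},\qquad
  1-g(y)=\frac{(1-y)(1-\rho^2y)}{1-\rho y},\qquad g'(1)=\mu.
\]
Every tiling of $[1,n]$ has probability $\rho^n$. Let $R_k$ be the event that a
tile ends at $n$, that the tiling of $[1,n]$ is admissible, and that its array
can be realised with $k$ letters. By Lemma~\ref{lem:tiling},
\begin{equation}\label{eq:probability}
  \P(R_k)=\rho^nB_{n,k}.
\end{equation}

The idea is that the first $O(\log n)$ tiles determine a list of blocks which
the remaining tiles have to avoid. The chance of avoiding them is governed by a
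pole close to $1$, which we study first.

For a finite non-empty set $F$ of positive integers, put
\[
  P_F(y)=\sum_{\ell\in F}(\rho y)^\ell,\qquad
  u_F(n)=[y^n]\frac1{1-g(y)+P_F(y)}.
\]
Thus $u_F(n)$ is the probability that a tile ends at $n$ and no copy up to there
has its length in $F$.

\begin{lemma}\label{lem:pole}
Let $D=P_F(1)$ and $h=\min F$. Uniformly in $F$ and $n$, we have
$u_F(n)\le e^{-cDn}$ and
\[
  u_F(n)=\frac1\mu e^{-Dn/\mu}+O\bigl(hDe^{-cDn}+2^{-n}\bigr).
\]
\end{lemma}

\begin{proof}
We have $\rho^h\le D\le\varphi\rho^h<1$. The series $g-P_F$ has non-negative
coefficients. For small $c$ and $y=e^{cD}$, its value is at most
$g(y)-D\le1$. So $u_F(n)y^n$ is a renewal probability for a possibly defective
distribution, and is at most $1$. This proves the first estimate, and also the
second if $h$ is bounded.

Let $h$ be large. On $|y|\le2$ we have $P_F(y)=O((2\rho)^h)$, and $2\rho<1$.
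Therefore $1-g+P_F$ is bounded away from zero on $|y|=2$, and it has exactly
one zero $y_0$ inside by Rouch\'e's theorem. On $[1,1+1/h]$ we have $P_F=O(D)$
and $P_F'=O(hD)$. A change of sign shows that $1<y_0=1+O(D)$, and then
\[
  y_0=1+\frac D\mu+O(hD^2),\qquad g'(y_0)-P_F'(y_0)=\mu+O(hD).
\]
As $1/\mu>1/2$, the residue theorem gives
\[
  u_F(n)=\frac{y_0^{-n-1}}{\mu+O(hD)}+O(2^{-n})
  =\frac1\mu e^{-Dn/\mu}+O\bigl(hD(1+Dn)e^{-Dn/2}+2^{-n}\bigr).
\]
The factor $1+Dn$ is absorbed by the exponential.
\end{proof}

Let $n$ be large and $L=\lceil4\log n/\log(1/\rho)\rceil$, so that
$\rho^L\le n^{-4}$. The \emph{head} of the random tiling consists of the tiles
starting in $[1,2L]$; we denote its length by $\tau$. Let $m$ be the number of
markers before the first copy. Then $\P(m=j)=(1-\rho)\rho^j$ for $j\ge0$.

The head is \emph{regular} if $m<L$ and all its copies are shorter than $m$. A
regular head is admissible and has $\tau\le3L$. For such a head, define
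\begin{align*}
  F_k&=\{i\le L\mid i\text{ is not a marker position}\}\qquad(4\le k\le\infty),\\
  F_3&=F_\infty\cup\{b+1\mid b\in F_\infty,\ b+1\text{ is a marker position}\}.
\end{align*}
All these sets have minimum $m+1$.

\begin{lemma}\label{lem:head}
Let $3\le k\le\infty$. Given any regular head, the conditional probability of
$R_k$ is $u_{F_k}(n-\tau)+O(n^{-3})$.
\end{lemma}

\begin{proof}
The head determines $x[1,\tau]$, and hence $\sigma_b$ for $b\le2L$. This word
begins with $12\cdots m$ and contains the letter $m$ only once. Every unbordered
prefix begins with the letter $1$. So for $m\le b\le2L$, the first copy of
$\sigma_b$ has length at least $m$, and $\sigma_b$ can occur only after the
head. It starts at a given later tile with probability $\rho^b$.

Discard the event that one of the first $n$ tiles after the head is longer than
$L$ or starts a $\sigma_b$ with $L<b\le2L$. Its probability is
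$O(n\rho^L)=O(n^{-3})$. Assume also that a tile ends at $n$. Then the tiling of
$[1,n]$ is admissible if and only if none of its copies after the head has its
length in $F_\infty$. This proves the case $k=\infty$.

Suppose now that this tiling is admissible. We claim that $\beta(i)\le L$
whenever a tile ends at $i\le n$. Otherwise, remove tiles from the right of
$[1,i]$ one at a time. By Lemma~\ref{lem:alphabet}(1), and since no tile is
longer than $L$, we reach a tile end with a border length $b\in(L,2L]$. This
gives a discarded occurrence of $\sigma_b$.

Consider a marker at $i\ge2$, and let $b=\beta(i-1)\le L$. If $b=0$ or $b$ is a
marker position, then $|N_i|\le2$. Otherwise $b\in F_\infty$ and $x_b=\ell$ for
some $\ell<m$. A border of $x[1,b]$ cannot contain the letter $m$, so the only
non-empty one is $12\cdots\ell$. Hence
\[
  N_i=\{1,\ell+1,x_{b+1}\}.
\]
Here $x_{b+1}$ is $1$ or $\ell+1$ if $b+1$ is covered by a copy, and it is the
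third letter $b+1$ if $b+1$ is a marker position.

By Lemma~\ref{lem:alphabet}, four letters therefore suffice, which settles
$k\ge4$. By the same lemma, three letters suffice if and only if there is no
occurrence of $\sigma_b$ followed by a marker, where $b\in F_\infty$ and $b+1$
is a marker position.

For such a $b$, let $a\ge m$ be the last marker position before $b$. Then
$\sigma_b$ consists of a copy of length $a$, followed by the copies of the head
that cover $[a+1,b]$. Different $b$ give different $a$. The blocks forbidden
for $k=3$ are these $\sigma_b$ with a marker appended, and the single copies
with lengths in $F_\infty$. Each block contains exactly one copy of length at
least $m$, namely its first tile, and these first tiles are distinct. So two
occurrences of forbidden blocks never overlap.

The total lengths of the blocks are the elements of $F_3$, each taken once.
Inclusion--exclusion over occurrences, which is the simplest case of the
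Goulden--Jackson cluster method~\cite{GJ}, gives the generating function
$1/(1-g(y)+P_{F_3}(y))$ for avoiding them. This proves the case $k=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:border}]
We repeatedly use the estimate
\begin{equation}\label{eq:sum}
  \sum_{j\ge0}\rho^{2j}e^{-cn\rho^j}=O(n^{-2}),
\end{equation}
which follows by splitting the sum at $n\rho^j=1$.

Let $\eta_i$ indicate that position $m+1+i$ is covered by a copy. A copy
continues with probability $\rho$, however long it already is. So a position
covered by a copy is followed by a marker with probability
$(1-\rho)\rho=1-2\rho$. Thus $(\eta_i)$ is the Markov chain defined above, and it
is independent of $m$. Put $X_k=\rho^{m+1}Y_k$.

For a regular head, $P_{F_k}(1)=X_k+O(\rho^L)$. By Lemmata~\ref{lem:pole}
and~\ref{lem:head}, and since $\tau\le3L$,
\[
  \P(R_k\mid\text{head})=\frac1\mu e^{-nX_k/\mu}
  +O\bigl(L\rho^me^{-cn\rho^m}+n^{-3}\bigr).
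\]
By \eqref{eq:sum}, the error term has expectation $O(L/n^2)$.

Now consider irregular heads. The events $m\ge L$ and $\tau>3L$ have
probability $O(L\rho^L)$. Given $m=j<L$, the head is irregular only if one of the
first $2L$ tiles is a copy of length at least $j$. This has probability
$O(L\rho^j)$. Since $j+1$ is not a marker position, $R_k$ excludes copies of
length $j+1$. Given a head with $m=j$ and $\tau\le3L$, the probability of $R_k$
is therefore at most $u_{\{j+1\}}(n-\tau)\le e^{-cn\rho^j}$. The same bound holds
for $e^{-nX_k/\mu}$. By \eqref{eq:sum}, irregular heads contribute $O(L/n^2)$
both to $\P(R_k)$ and to $\E\,e^{-nX_k/\mu}$.

With $s=n/\mu$, we obtain from \eqref{eq:probability} that
\[
  n\rho^nB_{n,k}=s\,\E\,e^{-sX_k}+O\Bigl(\frac{\log n}n\Bigr)
  =\frac{1-\rho}{\rho}\sum_{j\ge1}s\rho^j\,\E\,e^{-s\rho^jY_k}
  +O\Bigl(\frac{\log n}n\Bigr).
\]
We have $(1-\rho)/\rho=\varphi$, and the terms with $j\le0$ add only
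$O(se^{-s})$. This proves the asymptotic formula. The properties of $\Psi_k$ are
clear from its definition. The last assertion follows from $\Psi_4=\Psi_\infty$
and $B_{n,2}\le2^n$.
\end{proof}

\section{The Fluctuations}\label{sec:fluct}

It remains to describe $\Psi_k$ and to show that it cannot be replaced by a
constant.

\begin{theorem}\label{thm:fluct}
Let $3\le k\le\infty$ and $\chi_r=\pi ir/\log\varphi$. Then
\[
  \Psi_k(s)=\sum_{r\in\Z}\gamma_{k,r}s^{-\chi_r}
  \qquad\text{with}\qquad
  \gamma_{k,r}=\frac{\varphi}{2\log\varphi}\,\Gamma(1+\chi_r)\,
  \E\,Y_k^{-1-\chi_r},
\]
and $\gamma_{k,1}\ne0$. Consequently, $nB_{n,k}/\varphi^{2n}$ does not converge.
The series $\sum_nB_{n,k}y^n$ is not D-finite.

Furthermore, $1.16<\gamma_{\infty,0}<1.18$ and $1.05<\gamma_{3,0}<1.06$, and
$0.89<B_{n,3}/B_n<0.91$ for all large~$n$.
\end{theorem}

For D-finiteness we use the following consequence of theorems of Andr\'e, the
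Chudnovskys and Katz, see \cite{Andre,Garoufalidis}. A D-finite power series
with integer coefficients and positive radius of convergence satisfies a linear
differential equation all of whose singularities are regular with rational
exponents.

\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
As a function of $\log s$, $\Psi_k$ is smooth with period $2\log\varphi$.
Unfolding the sum over $j$ shows that its Fourier coefficients are
\[
  \frac1{2\log\varphi}\int_1^{1/\rho}\Psi_k(s)s^{\chi_r}\frac{ds}s
  =\frac\varphi{2\log\varphi}\,\E\int_0^\infty s^{\chi_r}e^{-sY_k}\,ds
  =\gamma_{k,r}.
\]
We have $1\le Y_k\le\varphi$, with both inequalities strict on an event of
positive probability. Hence
\[
  \operatorname{Im}\E\,Y_k^{-1-\chi_1}
  =-\E\Bigl(\frac1{Y_k}\sin\frac{\pi\log Y_k}{\log\varphi}\Bigr)<0,
\]
and $\gamma_{k,1}\ne0$. As $\log n$ is dense modulo the period,
$\Psi_k(n/\mu)$ does not converge.

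Consider $Q(t)=t\sum_nnB_{n,k}\rho^ne^{-nt}$ as $t\downarrow0$. By
Theorem~\ref{thm:border} and $\Psi_k'(s)=O(1/s)$,
\[
  Q(t)=\int_0^\infty\Psi_k\Bigl(\frac u{\mu t}\Bigr)e^{-u}\,du+o(1)
  =\sum_{r\in\Z}\gamma_{k,r}\Gamma(1-\chi_r)(\mu t)^{\chi_r}+o(1).
\]
So $Q$ is bounded and has no limit. If the series were D-finite, the result
quoted above would make $Q$ a finite sum of terms $t^\alpha(\log t)^jh(t)$, with
$\alpha$ rational, $j$ a non-negative integer and $h$ analytic at $0$. A bounded
function of this form has a limit, which is a contradiction.

We come to the numerical statements. The chain $(\eta_i)$ has eigenvalues $1$
and $\rho^2$, and its stationary distribution gives mass $\rho/(1+\rho)$ to the
state $0$. The first two moments of $Y_k$ are therefore sums of geometric
series, and we find
\begin{align*}
  1.463&<\E Y_\infty<1.464,& 0.034&<\Var Y_\infty<0.036,\\
  1.595&<\E Y_3<1.596,& 0&<\Var Y_3<0.003.
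\end{align*}
For a random variable $Y\in[1,\varphi]$ with mean $a$, we have
\[
  \E\frac1Y-\frac1a=\frac1{a^2}\,\E\frac{(Y-a)^2}{Y}
  \in\Bigl[\frac{\Var Y}{\varphi a^2},\frac{\Var Y}{a^2}\Bigr].
\]
With $\varphi/(2\log\varphi)=1.6812\ldots$, this gives
$1.164<\gamma_{\infty,0}<1.178$ and $1.053<\gamma_{3,0}<1.057$. Finally,
$|\Gamma(1+iy)|^2=\pi y/\sinh(\pi y)$ yields
\[
  \Bigl|\frac{\Psi_k(s)}{\gamma_{k,0}}-1\Bigr|
  \le2\sum_{r\ge1}|\Gamma(1+\chi_r)|<5\cdot10^{-4}.
\]
The bounds for $B_{n,3}/B_n$ now follow from Theorem~\ref{thm:border}.
\end{proof}

\end{document}
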